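\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\times}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title[A non-K\"ahler blow-up of $K3\times S^2$]{A blow-up of $K3\times S^2$ which is complex and symplectic but not K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bazzoni, Fern\'andez and Mu\~noz that a simply connected compact $6$-manifold can be both complex and symplectic without having any K\"ahler structure. Our example is the blow-up of the twistor space of a K3 surface along $22$ disjoint smooth curves. It has the Lefschetz property, but its real cohomology algebra is not that of a compact K\"ahler manifold.
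\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A K\"ahler structure on a smooth manifold consists of a complex structure $J$ and a symplectic form $\omega$ which are compatible, meaning that $\omega(\cdot,J\cdot)$ is a Riemannian metric. On a compact manifold, compatibility has strong topological consequences. It restricts the fundamental group, it implies formality, and it gives the cohomology a Hodge decomposition and the Lefschetz property.

These consequences can fail when $J$ and $\omega$ are unrelated. The classical example is the Kodaira--Thurston $4$-manifold \cite{Thurston}, which has $b_1=3$. In dimension $6$, Qin and Wang \cite{QW} used automorphisms of a Kummer surface to build complex and symplectic manifolds which are formal and have the Lefschetz property, but do not have the homotopy type of a compact K\"ahler manifold. Their fundamental group is $\ZZ^2$.

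Simply connected examples are harder to find. There are none in dimension at most $4$, because compact complex curves, and compact complex surfaces with even $b_1$, are K\"ahler \cite[Theorem IV.3.1]{BHPV}. McDuff \cite{McDuff} and Gompf \cite{Gompf} found simply connected compact symplectic manifolds with no K\"ahler structure, and examples which are also complex appear in dimension $8$ and above in the work of Guan \cite{Guan} and of Bazzoni and Mu\~noz \cite{BaMu}. The remaining dimension was settled by Bazzoni, Fern\'andez and Mu\~noz. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BFM}}]\label{main}
There is a compact, simply connected smooth manifold of dimension $6$ which has a complex structure and a symplectic structure, and on which no complex structure admits a K\"ahler metric.
\end{theorem}

The proof in \cite{BFM}, which is the only earlier one we know, starts from a quotient of the Iwasawa manifold by $\ZZ_6$. This orbifold has three kinds of singular components. Each is resolved both holomorphically and symplectically, and the two resolutions are shown to be diffeomorphic. The fundamental group and the cohomology then have to be followed through the quotient and the resolution.

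We replace all of this with a single blow-up along a smooth centre. Let $S$ be a K3 surface. The simply connected manifold $M=S\x S^2$ has a twistor complex structure $J$ and a product symplectic form $\omega$, and $\omega$ tames $J$ over a hemisphere (Section \ref{sec:twistor}). The textbook proof that blow-ups of K\"ahler manifolds are K\"ahler then shows that the complex blow-up of $M$ along curves lying over this hemisphere is symplectic (Proposition \ref{prop:blowup}). Since the complex structure of $S\x\{u\}$ varies with $u$, we can choose curves in different fibres whose classes span $H^2(S,\RR)$ (Proposition \ref{prop:curves}). For this choice, the cup product forces any K\"ahler structure on the blow-up to have $h^{2,0}=0$, and this contradicts the Hodge index theorem (Proposition \ref{prop:non-Kahler}). Apart from standard material in \cite{GH}, we use only the classical facts about K3 surfaces stated in Section \ref{sec:twistor}, the deepest being the existence of a hyperk\"ahler metric.

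The method for excluding K\"ahler structures comes from Voisin \cite{Voisin1,Voisin2}, who blows up submanifolds in order to restrict the Hodge structures that a cohomology algebra can carry. In particular, the first step in the proof of Proposition \ref{prop:non-Kahler} is an infinitesimal form of an argument of Deligne \cite[\S 3.1]{Voisin1}, and the last step is used in \cite[\S 3.2]{Voisin1}. That $S\x S^2$ has both K\"ahler and non-K\"ahler complex structures was observed by Tsanov (see \cite{Kamenova}). LeBrun \cite{LeBrun} used this manifold and its blow-ups at points to show that Chern numbers of complex threefolds are not topological invariants. As smooth manifolds, $S\x S^2$ and its blow-ups at points do admit K\"ahler structures.

\section{The twistor space of a K3 surface}\label{sec:twistor}

Let $S$ be the oriented $4$-manifold underlying a smooth quartic in $\CP^3$. It is simply connected, $b_2(S)=22$, and its intersection form $(\cdot,\cdot)$ has signature $(3,19)$ \cite[Chapter VIII]{BHPV}. By Yau's theorem \cite{Yau}, $S$ has a hyperk\"ahler metric $g$, that is, a metric with parallel orthogonal complex structures $I_1,I_2,I_3$ satisfying $I_1I_2=-I_2I_1=I_3$. For $v\in\RR^3$ put
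\[
 I_v=v_1I_1+v_2I_2+v_3I_3, \qquad \omega_v=g(I_v\cdot,\cdot).
\]
Then $(I_u,\omega_u)$ is a K\"ahler structure for each $u$ in the unit sphere $S^2\subset\RR^3$. We recall two standard facts (see \cite{AHS} and \cite[\S 3(F)]{HKLR}).

\begin{enumerate}
\item[(i)] The self-dual harmonic $2$-forms on $S$ are the $\omega_v$, $v\in\RR^3$. An anti-self-dual $2$-form has type $(1,1)$ with respect to every $I_u$.
\item[(ii)] Let $j$ be the complex structure of the round sphere $S^2$, suitably oriented. The almost complex structure $J$ on
\[
 M=S\x S^2
\]
which equals $I_u\oplus j$ at the points of $S\x\{u\}$ is integrable.
\end{enumerate}

The complex threefold $(M,J)$ is the \emph{twistor space} of $(S,g)$. The projection $M\to S^2$ is holomorphic, and its fibre over $u$ is $(S,I_u)$.

\begin{definition}
A real $2$-form $\omega$ \emph{tames} an almost complex structure $J$ at a point if $\omega(\xi,J\xi)>0$ for all non-zero tangent vectors $\xi$ at that point.
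\end{definition}

This is an open condition, and it implies that $\omega$ is non-degenerate at the point. Let $\sigma$ be a positive area form on $(S^2,j)$ of total area $1$. Fix $o\in S^2$ and give $M$ the product symplectic form
\[
 \omega=\omega_o+\sigma.
\]
For $X\in TS$, the vectors $I_1X,I_2X,I_3X$ are orthogonal and have length $|X|$. So a tangent vector $\xi=(X,Y)$ at a point of $S\x\{u\}$ satisfies
\begin{equation}\label{eqn:tame}
 \omega(\xi,J\xi)=g(I_oX,I_uX)+\sigma(Y,jY)=\la o,u\ra\,|X|^2+\sigma(Y,jY).
\end{equation}
Thus $\omega$ tames $J$ over the open hemisphere $S^2_+=\{u\in S^2 \mid \la o,u\ra>0\}$.

\section{Blow-up along tamed curves}\label{sec:blowup}

The next statement is a version of the symplectic blow-up \cite{McDuff}. We prove it by the usual argument for K\"ahler manifolds (compare \cite[Chapter 1, \S 4]{GH}), which produces the symplectic form directly on the complex blow-up.

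\begin{proposition}\label{prop:blowup}
Let $(M,J)$ be a compact complex threefold and let $C\subset M$ be a smooth compact complex curve, not necessarily connected. If a symplectic form $\omega$ on $M$ tames $J$ at every point of $C$, then the complex blow-up $\pi\colon(\tM,\widetilde J)\to(M,J)$ along $C$ admits a symplectic form.
\end{proposition}

\begin{proof}
Let $V$ be an open neighbourhood of $C$ on which $\omega$ tames $J$. The exceptional divisor $E=\pi^{-1}(C)$ is the bundle $\PP(N)$ of lines in the normal bundle $N$ of $C$. The line bundle $L=\mathcal{O}(-E)$ restricts on $E$ to the dual of the tautological bundle. A Hermitian metric on $N$ therefore induces one on $L|_E$, which we extend to a Hermitian metric $h_0$ on $L$. Over $\tM-E$ the bundle $L$ is holomorphically trivial, so it has a flat metric $h_1$ there.

Choose a smooth function $\chi\colon\tM\to[0,1]$ which equals $1$ near $E$ and has compact support $K\subset\pi^{-1}(V)$. Let $\eta$ be the first Chern form of the metric $\chi h_0+(1-\chi)h_1$. It is a closed real $2$-form which vanishes outside $K$ and restricts to a Fubini--Study form on each fibre of $E\to C$. We claim that the closed form
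\begin{equation}\label{eqn:Omega}
 \Omega_\epsilon=\pi^*\omega+\epsilon\,\eta
\end{equation}
is non-degenerate for all small $\epsilon>0$.

Outside $K$ this is clear, since there $\Omega_\epsilon=\pi^*\omega$ and $\pi$ is a local diffeomorphism. Fix a Riemannian metric on $\tM$. On the compact set of unit tangent vectors at points of $K$, consider the functions
\[
 A(\xi)=\pi^*\omega(\xi,\widetilde J\xi)=\omega(\pi_*\xi,J\pi_*\xi), \qquad B(\xi)=\eta(\xi,\widetilde J\xi).
\]
By tameness $A\geq 0$, and $A(\xi)=0$ only if $\pi_*\xi=0$. In that case $\xi$ is tangent to a fibre of $E\to C$, so $B(\xi)>0$. Hence $A$ has a positive lower bound on the compact set $\{B\leq 0\}$, and $A+\epsilon B>0$ everywhere for small $\epsilon>0$. So $\Omega_\epsilon$ tames $\widetilde J$ on $K$, which proves the claim.
\end{proof}

\section{A complex and symplectic $6$-manifold}\label{sec:example}

We return to $M=S\x S^2$ and choose the curves to be blown up.

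\begin{proposition}\label{prop:curves}
There are distinct points $u_1,\ldots,u_{22}\in S^2_+$ and smooth connected compact complex curves $C_i\subset(S,I_{u_i})$ whose Poincar\'e duals $c_i$ span $H^2(S,\RR)$ and satisfy $(c_i,c_i)>0$.
\end{proposition}

\begin{proof}
By (i), the harmonic representative of $c\in H^2(S,\RR)$ can be written as
\[
 \gamma_c=\omega_{v(c)}+\alpha_c,
\]
where $\alpha_c$ is anti-self-dual and $v\colon H^2(S,\RR)\to\RR^3$ is linear and surjective. When $v(c)\neq 0$, put $u(c)=v(c)/|v(c)|$. Both summands of $\gamma_c$ then have type $(1,1)$ for $I_{u(c)}$. For $c=[\omega_o]$ we have $u(c)=o$, and $\gamma_c=\omega_o$ is positive for $I_o$. By continuity and the compactness of $S$, there is an open neighbourhood $U$ of $[\omega_o]$ such that, for all $c\in U$, the point $u(c)$ lies in $S^2_+$ and $\gamma_c$ is a K\"ahler form on $(S,I_{u(c)})$.

Consider the tuples $(c_1,\ldots,c_{22})\in U^{22}$ which span $H^2(S,\RR)$ and for which the vectors $v(c_i)$ are pairwise linearly independent. They form the complement in $U^{22}$ of a proper algebraic subset. This is a non-empty open set, so it contains a tuple of rational classes. The points $u_i=u(c_i)$ are then distinct, and $c_i$ is a rational K\"ahler class on $(S,I_{u_i})$.

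By the Kodaira embedding theorem, after replacing $c_i$ with a positive multiple, it is the hyperplane class of a projective embedding of $(S,I_{u_i})$. In particular $(c_i,c_i)>0$. We take for $C_i$ a general hyperplane section, which is smooth and connected by Bertini's theorem.
\end{proof}

We identify $C_i$ with $C_i\x\{u_i\}$. These are complex curves in $(M,J)$, and they are disjoint because they lie in different fibres. Our example is the blow-up
\[
 \pi\colon\tM\to M
\]
along $C=C_1\sqcup\cdots\sqcup C_{22}$. It is a compact complex manifold of real dimension $6$. By \eqref{eqn:tame}, $\omega$ tames $J$ along $C$, so $\tM$ is symplectic by Proposition \ref{prop:blowup}.

\section{Topology of $\tM$}\label{sec:topology}

Theorem \ref{main} now follows from Propositions \ref{prop:1-connected} and \ref{prop:non-Kahler} below.

\begin{proposition}\label{prop:1-connected}
The fundamental group of $\tM$ is trivial.
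\end{proposition}

\begin{proof}
The manifold $M$ is simply connected and $C$ has real codimension $4$, so $M-C\cong\tM-E$ is simply connected. As $E=\pi^{-1}(C)$ has real codimension $2$, every loop in $\tM$ can be moved off $E$.
\end{proof}

Next we describe the cup product. Let $e_i\in H^2(\tM,\RR)$ be the class of the exceptional divisor $E_i=\pi^{-1}(C_i)$, and let $f$ be the pull-back of $[\sigma]\in H^2(S^2,\RR)$. Classes on $S$ are identified with their pull-backs to $\tM$. The formula for the cohomology of a blow-up \cite[Chapter 4, \S 6]{GH} gives
\[
 H^2(\tM,\CC)=H^2(S,\CC)\oplus\CC f\oplus\CC e_1\oplus\cdots\oplus\CC e_{22}.
\]
The $E_i$ lie over distinct points of $S^2$, and $f$ is dual to the fibre over any other point. Hence
\begin{equation}\label{eqn:relations}
 f^2=0,\qquad fe_i=0,\qquad e_ie_k=0 \quad (i\neq k).
\end{equation}

The normal bundle $N_i$ of $C_i$ in $M$ is an extension of a trivial line bundle by the normal bundle of $C_i$ in $S$, so its degree is $d_i=(c_i,c_i)>0$. The restriction of $e_i$ to $E_i=\PP(N_i)$ is the first Chern class of the tautological bundle, which has degree $-1$ on the fibres and square $-d_i$. Identifying $H^6(\tM,\CC)$ with $\CC$ by integration, we get for $a,b\in H^2(S,\CC)$
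\[
 abf=(a,b),\qquad abe_i=0,\qquad ae_i^2=-(a,c_i),\qquad e_i^3=-d_i.
\]
Thus a class $x=a+tf+\sum s_ke_k$ satisfies
\begin{align}
 xfb&=(a,b), \label{eqn:one}\\
 xe_i^2&=-(a,c_i)-d_is_i, \label{eqn:two}\\
 x^2e_i&=-2s_i(a,c_i)-d_is_i^2. \label{eqn:three}
\end{align}

\begin{proposition}\label{prop:algebra}
Let $x\in H^2(\tM,\CC)$ satisfy $xe_i^2=0$ for all $i$. Suppose that either
\begin{enumerate}
\item[(a)] $xf=0$, or
\item[(b)] $x^2e_i=0$ for all $i$.
\end{enumerate}
Then $x\in\CC f$.
\end{proposition}

\begin{proof}
By \eqref{eqn:two}, $(a,c_i)=-d_is_i$ for all $i$. In case (a), \eqref{eqn:one} gives $a=0$, and so all the $s_i$ vanish. In case (b), \eqref{eqn:three} becomes $d_is_i^2=0$. Then $s_i=0$ and $(a,c_i)=0$ for all $i$, and $a=0$ because the $c_i$ span $H^2(S,\CC)$.
\end{proof}

\begin{proposition}\label{prop:non-Kahler}
No compact K\"ahler manifold has real cohomology algebra isomorphic to $H^*(\tM,\RR)$. In particular, the smooth manifold $\tM$ has no K\"ahler structure.
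\end{proposition}

\begin{proof}
Suppose that there is such a manifold. It has complex dimension $3$. We transfer its K\"ahler class $\kappa$ and its Hodge decomposition to $H^*(\tM,\CC)$; all types below refer to this decomposition. Let $D$ be the operator which multiplies $H^{p,q}$ by $p-q$. Since types add under the cup product, $D$ is a derivation. It is diagonalizable, it vanishes on $H^6=H^{3,3}$, and its kernel in degree $2$ is $H^{1,1}$.

\smallskip
\emph{Step 1: $f$ and the $e_k$ have type $(1,1)$.} For classes $y,z$ of degree $2$,
\begin{equation}\label{eqn:leibniz}
 yz=0 \quad\Longrightarrow\quad (Dy)z^2=D(yz)\,z-yz\,Dz=0.
\end{equation}
By \eqref{eqn:relations} and \eqref{eqn:leibniz}, $(Df)e_i^2=0$ for all $i$. Also $2(Df)f=D(f^2)=0$. Proposition \ref{prop:algebra}(a) shows that $f$ is an eigenvector of $D$, so it has pure type. As $f$ is real, this type is $(1,1)$, and $Df=0$.

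Now fix $k$. We have $(De_k)e_i^2=0$ for $i\neq k$ by \eqref{eqn:relations} and \eqref{eqn:leibniz}, and $3(De_k)e_k^2=D(e_k^3)=0$. Moreover $(De_k)f=D(e_kf)=0$. By Proposition \ref{prop:algebra}(a) again, $De_k\in\CC f$. Hence $D^2e_k=0$, and $De_k=0$ because $D$ is diagonalizable.

\smallskip
\emph{Step 2: $H^{2,0}=0$.} Let $x\in H^{2,0}$. By Step 1, $xe_i^2\in H^{4,2}=0$ and $x^2e_i\in H^{5,1}=0$ for all $i$. Proposition \ref{prop:algebra}(b) gives $x\in\CC f\subset H^{1,1}$, so $x=0$. Therefore every class of degree $2$ has type $(1,1)$.

\smallskip
\emph{Step 3: the contradiction.} The intersection form of $S$ has signature $(3,19)$, so it vanishes identically on some $2$-dimensional subspace $W\subset H^2(S,\RR)$. The equation $\kappa^2b=0$ is a single linear condition, so it has a non-zero solution $b\in W$. By the Hodge index theorem, a non-zero real $(1,1)$-class $b$ with $\kappa^2b=0$ on a compact K\"ahler threefold satisfies $\kappa b^2\neq 0$ (see the Hodge--Riemann relations in \cite[Chapter 0, \S 7]{GH}). But $b^2$ is zero in $H^4(S,\RR)$, hence in $H^4(\tM,\RR)$.
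\end{proof}

The proof of Theorem \ref{main} is complete. We end with two by-products of the construction.

\begin{remark}
{\rm The manifold of \cite{BFM} fails the Lefschetz property for every symplectic form. By contrast, $(\tM,\Omega_\epsilon)$ has this property for small $\epsilon>0$. Since $b_1(\tM)=0$, it is enough to see that the quadratic form $x\mapsto[\Omega_\epsilon]\,x^2$ on $H^2(\tM,\RR)$ is non-degenerate. Put $w=[\omega_o]$. By \eqref{eqn:Omega}, as $\epsilon\to 0$ this form tends to
\[
 (w+f)\,x^2=(a+tw,a+tw)-(w,w)\,t^2-\sum_i(w,c_i)\,s_i^2 .
\]
The limit is non-degenerate, because $(w,w)>0$ and $(w,c_i)=\int_{C_i}\omega>0$.}
\end{remark}

\begin{remark}
{\rm We never used that the $c_i$ are linearly independent, so the same proof works with any number $n\geq 22$ of curves. The resulting manifolds have $b_2=23+n$. Thus infinitely many homotopy types occur in Theorem \ref{main}.}
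\end{remark}

\end{document}
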